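\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Li}{\operatorname{Li}}

\title{On the positivity and growth of instanton numbers in arbitrary Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the genus-zero instanton numbers of a Calabi--Yau hypersurface in a product of projective spaces are positive in every multidegree, provided the dimension of each factor exceeds an absolute constant. The same holds in any toric Fano manifold whose weights are all repeated sufficiently often: the instanton numbers are positive on the cone of movable curves, and vanish outside it. We find their exponential growth rate along every rational ray, and the exact domain of convergence of their generating function. Both are given by the mirror map on the conifold locus. These results come from a strengthening of the positivity of mirror maps: for these data, the logarithm of the mirror map still has positive coefficients when it is expanded in the flat coordinates.
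\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mirror symmetry context}

Mirror symmetry computes the genus-zero Gromov--Witten invariants of a Calabi--Yau hypersurface $X$ in two steps. One writes down a hypergeometric series in variables $z$. One then re-expands it in the flat coordinates $Q$, which are related to $z$ by the mirror map $Q(z)$. For the quintic threefold this produces the instanton numbers $2875, 609250, 317206375,\ldots$ of \cite{CdGP}. It was argued there, and in \cite{BCOV}, that their growth is governed by the value of the mirror map at the conifold point, where the mirror of $X$ acquires a node.

Bleau--Sheridan \cite{BS} conjectured that the logarithm of the `naive' mirror map has non-negative coefficients as a series in $z$, and proved this when there is one parameter. Such positivity does not pass directly to the curve counts, because these involve the \emph{inverse} of the mirror map. Lagrange inversion expresses them as alternating sums with exponentially large cancellation. The formula therefore does not show their sign, or even that they are non-zero.

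We control this cancellation, uniformly in the curve class and in the number of parameters, for a class of high-dimensional hypersurfaces.

\subsection{The theorems}

We use the setup of \cite{BS}, in the case of hypersurfaces. Let $(v_j)_{j\in I}$ be finitely many vectors in a lattice, let $K\subset\Z^I$ be the group of relations between them, and let $K_0=K\cap\NN^I$. Write $|\beta|=\sum_j\beta_j$ and $H(n)=\sum_{i=1}^n1/i$, and set
\[
\phi_0=\sum_{\beta\in K_0}\frac{|\beta|!}{\prod_i\beta_i!}\,z^\beta,\qquad
\phi_j=\sum_{\beta\in K_0}\frac{|\beta|!}{\prod_i\beta_i!}\bigl(H(|\beta|)-H(\beta_j)\bigr)z^\beta .
\]
The naive mirror map is
\[
Q_j(z)=z_j\exp(g_j(z)),\qquad g_j=\phi_j/\phi_0 .
\]

\begin{defn}
The data $(v_j)$ are \emph{$m$-thick} if $I$ can be partitioned into \emph{blocks}, each with at least $m$ elements, so that every element of $K$ is constant on each block.
\end{defn}

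If $m\ge2$, no element of $K$ has exactly one negative entry. The naive and true mirror maps of \cite{BS} then coincide.

Suppose that the $v_j$ are the primitive generators of the rays of the fan of a toric Fano manifold $Y$, with toric divisors $D_j$. Then $K=H_2(Y;\Z)$, with $\beta_j=D_j\cdot\beta$. The monoid $K_0$ consists of the \emph{movable} classes, meaning those which pair non-negatively with all effective divisors. The data are $m$-thick when each class $[D_j]$ occurs at least $m$ times among the toric divisors, and we then call $Y$ $m$-thick.

\begin{example}
The product $\CP^{n_1}\times\dots\times\CP^{n_r}$ is $m$-thick if all $n_i\ge m-1$, and in this case $K_0\cong\NN^r$. More generally, present any toric Fano manifold as a GIT quotient of a vector space, and repeat each weight $m$ times. The new quotient is an $m$-thick toric Fano manifold with the same Picard group, nef cone and effective cone. In particular the monoid $K_0$ need not be free, and need not contain all effective curve classes.
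\end{example}

Let $X\subset Y$ be a smooth anticanonical hypersurface of dimension at least $3$, so that $H_2(X;\Z)=K$. Let $\xi\in H^*(Y;\R)$ be a non-zero product of $\dim X-2$ nef divisor classes, for instance a power of a K\"ahler class. For $\beta\neq0$, the Gromov--Witten invariants $N_\beta$ and the \emph{instanton numbers} $n_\beta$ are defined by
\[
N_\beta=\int_{[\overline M_{0,1}(X,\beta)]^{\mathrm{vir}}}\mathrm{ev}^*\xi,\qquad
N_\beta=\sum_{r\mid\beta}\frac{n_{\beta/r}}{r^2}.
\]
The $n_\beta$ are the genus-zero Gopakumar--Vafa invariants \cite{GMP,KP}. They virtually count rational curves in $X$ which meet a cycle dual to $\xi$.

There is an absolute constant $m_0$ for which the following three theorems hold. It does not depend on the number of blocks or on their relative sizes.

\begin{mainthm}\label{thm:A}
Let $Y$ be an $m_0$-thick toric Fano manifold, and let $\beta\ne0$. If $\beta\in K_0$, then $N_\beta>0$ and $n_\beta>0$. Otherwise $N_\beta=n_\beta=0$.
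\end{mainthm}

\begin{mainthm}\label{thm:B}
For any $m_0$-thick data, the inverse of the mirror map has the form
\[
z_j=Q_j\exp\Bigl(-\sum_{0\ne\beta\in K_0}u_{j,\beta}\,Q^\beta\Bigr)
=Q_j\Bigl(1-\sum_{0\ne\beta\in K_0}b_{j,\beta}\,Q^\beta\Bigr),
\]
where all $u_{j,\beta}$ and all $b_{j,\beta}$ are strictly positive.
\end{mainthm}

Let $\Sigma=\{z\in\R_{\ge0}^I:\sum_jz_j<1\}$. We will see that the mirror map converges on $\Sigma$.

\begin{mainthm}\label{thm:C}
Let $Y$ be an $m_0$-thick toric Fano manifold.
\begin{enumerate}
\item For every non-zero $\beta\in K_0$,
\[
\lim_{r\to\infty}(n_{r\beta})^{1/r}=\Bigl(\sup_{z\in\Sigma}Q(z)^\beta\Bigr)^{-1}.
\]
\item The interior of the set of $\omega\in H^2(Y;\R)$ for which $\sum_\beta n_\beta e^{-\omega\cdot\beta}$ converges is
\[
\Bigl\{-\sum_j\log Q_j(z)\cdot D_j\;:\;z\in\Sigma\cap\R_{>0}^I\Bigr\}.
\]
\end{enumerate}
\end{mainthm}

\begin{rmk}
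The quantities in Theorem \ref{thm:C} are unchanged by the rescaling $z_j\mapsto z_jx^{v_j}$, for $x$ in the positive real torus. The rescalings of $\Sigma\cap\R_{>0}^I$ fill out the region $\min_x\sum_jz_jx^{v_j}<1$. Where this minimum equals $1$, the mirror hypersurface $\{\sum_jz_jx^{v_j}=1\}$ has a node. So Theorem \ref{thm:C} says that the conifold locus determines the growth of the instanton numbers in every direction.
\end{rmk}

\begin{example}\label{eg:small}
Some thickness hypothesis is needed. For $Y=\CP^1\times\CP^3$, which is $2$-thick, we have $n_{(r,0)}=0$ for $r\ge2$. For $Y=\mathbb P(\mathcal O\oplus\mathcal O(3))$ over $\CP^3$, the hypersurface contains a plane, whose conics give a negative instanton number. For $Y=\CP^{m-1}$ and $q=\prod_jQ_j$, the series $\sum_\beta u_{j,\beta}Q^\beta$ begins
\[
5q-\tfrac{39}2q^2\quad(m=3),\qquad 26q-259q^2\quad(m=4),\qquad 154q+24985q^2\quad(m=5).
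\]
Thus Theorem \ref{thm:B} fails for $m=3,4$, although $g_j$ has positive coefficients as a series in $z$ in these cases.
\end{example}

\subsection{Earlier work, and what remains open}

The closest earlier work is that of Krattenthaler--Rivoal \cite{KR}. They proved the positivity of a family of one-variable mirror maps, using Kaluza's theorem on log-convex sequences. They also made conjectures about the radius of convergence and the signs of the coefficients of the inverse map \cite[Conjectures 1.7 and 1.8]{KR}, and proposed extending their analysis to several variables. Theorems \ref{thm:B} and \ref{thm:C} are several-variable results of this kind. Theorem \ref{thm:B} implies the positivity conjectured in \cite{BS} for thick data (see Lemma \ref{lem:domain}), and Example \ref{eg:small} shows that it is a stronger property.

Exponential upper bounds for Gromov--Witten invariants are known in many cases \cite{Zg0,Iri}. Zinger \cite[Section 2]{Zasy} asks whether such bounds are sharp, and whether growth rates exist along sequences of curve classes with a limiting direction. For Calabi--Yau threefolds with several parameters, growth along rays has been studied numerically \cite{CMRW,DKMMR}; see \cite{AKP} for recent work on the one-parameter case. We know of no earlier proof of positivity in all degrees, or determination of the growth rate along all rays, for a Calabi--Yau hypersurface of Picard rank greater than one.

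Our proof is an induction on the degree, phrased as a continuity argument. It makes no use of analytic continuation. Deducing the positivity of a signed sum from bounds on ratios of neighbouring terms is the mechanism of the Lov\'asz local lemma \cite{EL}. The norms of Section \ref{sec:end} are modelled on the algebras of subexponential sequences of \cite{CNW}.

The constant $m_0$ is effective, but the value given by our proof is very large. In particular the theorems do not cover threefolds. Nor do we treat complete intersections of higher codimension.

\begin{question}
Do Theorems \ref{thm:A}--\ref{thm:C} hold with $m_0=5$? Do they have analogues for nef partitions with several parts?
\end{question}

\section{Translating to flat coordinates}

\subsection{Givental's formula}

Write $(x)_n=x(x+1)\cdots(x+n-1)$, and define
\[
\Phi(z,\epsilon)=\sum_{\beta\in\NN^I}\frac{(1+\sum_j\epsilon_j)_{|\beta|}}{\prod_j(1+\epsilon_j)_{\beta_j}}\,z^\beta .
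\]
For $\Lambda\subset\Z^I$, let $\Pi_\Lambda$ be the operator on power series which keeps the monomials with exponent in $\Lambda$. Put $\Pi=\Pi_K$. At $\epsilon=0$ we have $\Pi\Phi=\phi_0$ and $\partial_{\epsilon_j}\Pi\Phi=\phi_j$. We set
\[
\chi_{ij}=\partial_{\epsilon_i}\partial_{\epsilon_j}\Pi\Phi|_{\epsilon=0},\qquad
c_{ij}=\chi_{ij}/\phi_0-g_ig_j .
\]
Let $c_{ij,\beta}$ be the coefficient of $Q^\beta$ when $c_{ij}$ is expanded in the flat coordinates, and let $D=\sum_jD_j$.

\begin{lem}\label{lem:giv}
If $Y$ is a $3$-thick toric Fano manifold, then
\[
N_\beta=\frac12\sum_{i,j\in I}c_{ij,\beta}\int_YD\,D_i\,D_j\,\xi .
\]
\end{lem}

\begin{proof}
We recall Givental's mirror theorem \cite{Giv} (see also \cite[Chapter 11]{CK}). Form the sum, over the Mori cone of $Y$,
\[
\mathcal I=\sum_\beta z^\beta\prod_{s=1}^{|\beta|}(D+s\hbar)\prod_j\frac{\prod_{s\le0}(D_j+s\hbar)}{\prod_{s\le\beta_j}(D_j+s\hbar)}
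=\mathcal I_0+\frac1\hbar\sum_j\mathcal I_jD_j+O(\hbar^{-2}).
\]
Put $Q_j=z_j\exp(\mathcal I_j/\mathcal I_0)$. The theorem states that in $H^*(Y)$,
\[
\frac{D\cdot\mathcal I}{\mathcal I_0}\exp\Bigl(-\sum_j\frac{\mathcal I_jD_j}{\mathcal I_0\hbar}\Bigr)
=D+\sum_{\beta\ne0}Q^\beta\,\mathrm{ev}_*\frac{[\overline M_{0,1}(X,\beta)]^{\mathrm{vir}}}{\hbar(\hbar-\psi)} .
\]
Each term of $\mathcal I$ is homogeneous of degree $0$ in $\hbar$ and the $D_j$. A class $\beta\notin K_0$ has at least three negative entries, so its term is divisible by three of the $D_j$, and is $O(\hbar^{-3})$. The other terms add up to $\Pi\Phi$ at $\epsilon_j=D_j/\hbar$. Now compare coefficients of $\hbar^{-2}$.
\end{proof}

\subsection{Generating functions}

Put
\[
f=\sum_jz_j,\qquad W=\frac1{1-f},\qquad L_J=-\log\Bigl(1-\sum_{i\notin J}z_i\Bigr)\quad\text{for }J\subset I .
\]
In subscripts and superscripts we abbreviate $\{j\}$ to $j$.

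\begin{lem}\label{lem:gen}
We have $\phi_0=\Pi W$, $\phi_j=\Pi(WL_j)$ and $\chi_{ij}=\Pi(WE_{ij})$. Here $E_{ij}$ has no constant term, and with $J=\{i,j\}$,
\begin{equation}\label{eq:dE}
dE_{ij}=L_J\,d(L_i+L_j)-(L_j-L_J)\,d\log z_i-(L_i-L_J)\,d\log z_j .
\end{equation}
\end{lem}

\begin{proof}
If only $\epsilon_j$ is non-zero, the binomial theorem gives $\Phi=W\exp(\epsilon_jL_j)$. This proves the first two formulae, and the third when $i=j$, with $E_{jj}=L_j^2$.

Now let $i\ne j$, and let only $\epsilon_i,\epsilon_j$ be non-zero. Put $x=z_ie^{L_J}$ and $y=z_je^{L_J}$. Summing over the exponents outside $J$ gives
\[
\Phi=e^{(1+\epsilon_i+\epsilon_j)L_J}\sum_{p,q\ge0}a_{pq}x^py^q,\qquad
a_{pq}=\frac{(1+\epsilon_i+\epsilon_j)_{p+q}}{(1+\epsilon_i)_p(1+\epsilon_j)_q}.
\]
For $p,q\ge1$ we have $a_{pq}=a_{p-1,q}+a_{p,q-1}$. We also have $a_{p0}-a_{p-1,0}=a_{p-1,0}\,\epsilon_j/(p+\epsilon_i)$, and the symmetric identity. So modulo $(\epsilon_i^2,\epsilon_j^2)$,
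\[
(1-x-y)\sum a_{pq}x^py^q=1-\epsilon_j\log(1-x)-\epsilon_i\log(1-y)-\epsilon_i\epsilon_j\bigl(\Li_2(x)+\Li_2(y)\bigr).
\]
Since $-\log(1-x)=L_j-L_J$ and $-\log(1-y)=L_i-L_J$, we obtain
\[
E_{ij}=L_J(L_i+L_j-L_J)-\Li_2(x)-\Li_2(y).
\]
Differentiating gives \eqref{eq:dE}.
\end{proof}

\subsection{The main estimate}

From now on we expand all series in $Q$. For a series $F$, we write $F_\beta$ for the coefficient of $Q^\beta$ (zero if $\beta\notin\NN^I$), and $F_n$ for the homogeneous part of degree $n$. We write $|F|$ for the series with coefficients $|F_\beta|$. Inequalities between series are coefficientwise. The notation $A\lesssim B$ means $A\le CB$ for an \emph{absolute} constant $C>0$, and $A\asymp B$ means $B\lesssim A\lesssim B$. The $e_j$ are the standard basis vectors of $\Z^I$.

For $J\subset I$ and $\beta\in\NN^I$, put
\[
\beta_J=\sum_{j\in J}\beta_j,\qquad M_J(\beta)=\frac{|\beta|+1}{\beta_J+1},\qquad \lambda_J(\beta)=1+\log M_J(\beta).
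\]
We will measure everything against the coefficients of $W$.

\begin{prop}\label{prop:main}
For $m_0$-thick data, and all $\alpha,\gamma\in\NN^I$, we have
\begin{equation}\label{eq:main1}
W_\alpha>0,\qquad W_\alpha W_\gamma\le2W_{\alpha+\gamma},\qquad W_{\alpha+e_j}\asymp M_j(\alpha)W_\alpha .
\end{equation}
For every non-zero $\beta\in K_0$ we have
\begin{equation}\label{eq:main2}
u_{j,\beta}\asymp b_{j,\beta}\asymp\lambda_j(\beta)W_\beta,\qquad
c_{ij,\beta}\asymp\lambda_i(\beta)\lambda_j(\beta)W_\beta .
\end{equation}
\end{prop}

\section{Proof of Proposition \ref{prop:main}}

\subsection{The continuity argument}

Let the data be $m$-thick, with $m$ larger than a suitable absolute constant, and put $\eta=m^{-1/8}$. For $t\in[0,1]$, consider the change of variables $Q_j=z_j\exp(tg_j(z))$. Write its inverse as
\[
z_j=Q_je^{-tu_j}=Q_j(1+\rho_j),\qquad u_j=g_j(z(Q)).
\]
The series $u_j$ and $\rho_j$ are supported on $K_0\setminus\{0\}$, so they begin in degree at least $m$. They depend only on the block of $j$, and their coefficients are polynomials in $t$. The substitution sends $z^\beta$ to a series supported on $\beta+K_0$, so it commutes with $\Pi$. We have
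\[
f=S+R,\qquad S=\sum_jQ_j,\qquad R=\sum_jQ_j\rho_j .
\]
The summands of $R$ have disjoint supports, because $e_i-e_j\notin K$ for $i\ne j$. Note that $W_0=1$ and $W_1=S$. Put $\theta_j=Q_j\partial/\partial Q_j$ and $\theta=\sum_j\theta_j$.

Fix $T\ge1$, and consider the following conditions on $t$, imposed in degrees at most $T$ and for all $j$:
\begin{enumerate}
\item[(H1)] $\frac12W_{k+l}\le W_kW_l\le2W_{k+l}$ for all $k,l\ge0$;
\item[(H2)] $\frac12\theta_jW\le Q_jW^2\le2\theta_jW$;
\item[(H3)] $\frac12W^2\le(1+\rho_j)W^2\le2W^2$;
\item[(H4)] $|\rho_{j,\beta}|\le m^{1/8}\lambda_j(\beta)W_\beta$.
\end{enumerate}
These are finitely many closed conditions. They hold at $t=0$, where $W=1/(1-S)$. We will show that whenever they hold, they hold strictly, apart from the coefficients in (H2) with $\beta_j=0$, which vanish identically. It follows that they hold for all $t\in[0,1]$.

So assume (H1)--(H4). Until the argument is closed in Section \ref{sec:end}, all inequalities are asserted in degrees at most $T$. By (H1) with $k=1$, all $W_\beta$ are positive. Also $(W^2)_n\asymp(n+1)W_n$, and so (H2) gives
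\begin{equation}\label{eq:ratio}
W_{\alpha+e_j}\asymp M_j(\alpha)W_\alpha .
\end{equation}

When $t=0$, the number $W_\beta$ counts words in the alphabet $I$ with content $\beta$. The ratio $W_\gamma W_{\beta-\gamma}/W_\beta$ is then the probability that such a word has a prefix with content $\gamma$. We first show that, for any $t$, prefixes with content in $K$ carry little weight.

\subsection{Prefixes in $K$ are rare}

We need an exact identity, which holds because the mirror map is constant on blocks.

\begin{lem}\label{lem:ward}
Let $i\ne j$ lie in the same block, and let $V=(1+\rho_j)W^2$. If $|\alpha|<T$ and $\alpha_i\ge1$, then for an absolute constant $C$,
\[
V_{\alpha-e_i+e_j}\ge\Bigl(1-C\,\frac{\max(0,\alpha_j+1-\alpha_i)}{\alpha_i}\Bigr)V_\alpha .
\]
\end{lem}

\begin{proof}
The operator $\theta_i-\theta_j$ kills every series supported on $K$. Therefore
\[
(\theta_i-\theta_j)W=(z_i-z_j)W^2=(Q_i-Q_j)V .
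\]
The coefficient of $Q^{\alpha+e_j}$ in this identity reads
\[
V_{\alpha-e_i+e_j}=V_\alpha-(\alpha_j+1-\alpha_i)W_{\alpha+e_j}.
\]
If $\alpha_j+1\le\alpha_i$ we are done. Otherwise (H2) and (H3) give $W_{\alpha+e_j}\lesssim V_\alpha/(\alpha_j+1)\le V_\alpha/\alpha_i$.
\end{proof}

\begin{lem}\label{lem:rare}
Let $\Lambda=K$, or $\Lambda=K-e_a$ for some $a\in I$. For $k,l\ge1$ and $d=\min(k,l)$,
\[
\Pi_\Lambda(W_k)\,W_l\lesssim m^{-1/2}d^{-8}\,W_{k+l}.
\]
\end{lem}

\begin{proof}
Fix $\beta$ of degree $n=k+l$, and write $\delta=\beta-\gamma$ throughout. We must bound
\[
A=\sum_{\gamma\in\Lambda,\ |\gamma|=k}W_\gamma W_\delta .
\]
We show that $A\lesssim m^{-1}W_\beta$ and $A\lesssim d^{-16}W_\beta$. The lemma is the geometric mean of these bounds.

\emph{Step 1: the first bound.} The map $(\gamma,j)\mapsto\gamma+e_j$ is injective on $\Lambda\times I$. So \eqref{eq:ratio} and (H1) give
\begin{equation}\label{eq:inj}
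\sum_{\gamma\in\Lambda,\ |\gamma|=k}\ \sum_jM_j(\gamma)W_\gamma W_{\delta-e_j}\lesssim(W_{k+1}W_{l-1})_\beta\le2W_\beta .
\end{equation}
By thickness, $k+1\ge m\max(1,\gamma_j)$ for every $\gamma$ which occurs, so $M_j(\gamma)\ge m/2$. By (H1), $\sum_jW_{\delta-e_j}\ge W_\delta/2$. Hence $A\lesssim m^{-1}W_\beta$.

\emph{Step 2: a probability measure.} For the second bound we may assume that $d$ is large. Put $x=k/n$. For all $0\le\gamma\le\beta$, of any degree, put
\[
\nu(\gamma)=\binom n{|\gamma|}x^{|\gamma|}(1-x)^{|\delta|}\,W_\gamma W_\delta,
\]
and put $\nu(\gamma)=0$ for other $\gamma$. The total mass of $\nu$ is at most $2W_\beta$. Let $\Pr$ be the probability measure proportional to $\nu$. The binomial distribution with parameters $(n,x)$ has mode $k$ and variance at most $d$, so its mass at $k$ is $\gtrsim d^{-1/2}$. It therefore suffices to show that $\Pr(\gamma\in\Lambda)\lesssim d^{-17}$.

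By \eqref{eq:ratio},
\begin{equation}\label{eq:nu}
\frac{\nu(\gamma+e_j)}{\nu(\gamma)}\asymp\frac{x\,\delta_j}{(1-x)(\gamma_j+1)},\qquad
\frac{\nu(\gamma-e_j)}{\nu(\gamma)}\asymp\frac{(1-x)\gamma_j}{x(\delta_j+1)} .
\end{equation}
Put $s_j=x(1-x)\beta_j$. Then $\sum_js_j=kl/n\ge d/2$.

\emph{Step 3: the case where all $s_j\le\sqrt d$.} The two right-hand sides in \eqref{eq:nu} add up to at least $\min(s_j,1)$. Indeed, if $\gamma_j=0$ or $\delta_j=0$, one of them is at least $s_j$; otherwise their product is at least $1/4$. So, conditionally on any of the other coordinates, $\gamma_j$ takes any prescribed value with probability at most $\exp(-c\min(s_j,1))$, for an absolute $c>0$.

In each block, choose a representative for which $s_j$ is least. The remaining $s_j$ add up to at least $d/4$. An element of $\Lambda$ is determined by its coordinates at the representatives. Revealing these first, and then the others one at a time, we get
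\[
\Pr(\gamma\in\Lambda)\le\exp(-c\sqrt d/4)\lesssim d^{-17}.
\]

\emph{Step 4: the remaining case.} Choose $h\in I$ with $\beta_h$ maximal, so that $s=s_h>\sqrt d$. If $\gamma_h\le\sqrt s+68$, the first ratio in \eqref{eq:nu} for $j=h$ is $\gtrsim\sqrt s$. The injection $\gamma\mapsto\gamma+68e_h$ therefore shows that
\[
\Pr(\gamma_h\le\sqrt s)\lesssim s^{-34}\le d^{-17}.
\]
The same bound holds for $\Pr(\delta_h\le\sqrt s)$.

It remains to treat those $\gamma\in\Lambda$ with $\gamma_h,\delta_h>\sqrt s\ge\tau^2$, where $\tau=\lfloor d^{1/8}\rfloor$. Choose distinct elements $i_1,\dots,i_{136}\ne h$ in the block of $h$, and consider
\[
\gamma'=\gamma+\sum_{p=1}^{136}r_p(e_h-e_{i_p}),\qquad 0\le r_p\le\tau .
\]
As $d$ is large, $0\le\gamma'\le\beta$. The vector $\gamma'$ determines $\gamma\in\Lambda$ and the $r_p$, since the block contains an element other than $h$ and the $i_p$.

We claim that $\nu(\gamma')\gtrsim\nu(\gamma)$. For $i$ in the block of $h$ we have $\gamma_h\le\gamma_i+1$, since $\gamma\in\Lambda$. By the choice of $h$, it follows that $\delta_i\le\delta_h+1$. Pass from $\gamma$ to $\gamma'$, and from $\delta$ to $\beta-\gamma'$, by at most $136\tau$ moves $\alpha\mapsto\alpha-e_i+e_j$ each. In every such move,
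\[
\alpha_i\ge\tau^2/2\qquad\text{and}\qquad\alpha_j+1-\alpha_i\le137\tau+2 .
\]
By Lemma \ref{lem:ward}, each move multiplies $V_\alpha$ by at least $1-O(1/\tau)$. Thus $V_{\gamma'}\gtrsim V_\gamma$ and $V_{\beta-\gamma'}\gtrsim V_\delta$. Since $V_\alpha\asymp(|\alpha|+1)W_\alpha$ and $|\gamma'|=|\gamma|$, the claim follows.

The $\gamma$ under consideration therefore have total probability $\lesssim(\tau+1)^{-136}\le d^{-17}$.
\end{proof}

\subsection{Improving (H1)--(H3)}

\begin{lem}\label{lem:R}
We have
\begin{align}
|R_k|\,W_l&\lesssim\eta\,(1+\min(k,l))^{-4}\,W_{k+l}&&\text{for all }k,l,\label{eq:R1}\\
|\theta_jR_k|\,W_l&\lesssim\eta\,k^{-4}\,Q_jW_{k+l-1}&&\text{for }1\le k\le l.\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
We may assume $k>m$, as otherwise $R_k=0$. By (H4), for $|\beta|=k+l$,
\[
(|R_k|W_l)_\beta\le m^{1/8}\sum_{\gamma\in K_0,\ |\gamma|=k-1}\ \sum_j\lambda_j(\gamma)W_\gamma W_{\beta-\gamma-e_j}.
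\]
If we replace $\lambda_j$ by $1$, the double sum is $\lesssim m^{-1/2}\min(k-1,l+1)^{-8}W_\beta$, by (H1) and Lemma \ref{lem:rare}. If we replace it by $\lambda_j^2\lesssim M_j$, the double sum is $\lesssim W_\beta$, by \eqref{eq:inj}. The Cauchy--Schwarz inequality gives \eqref{eq:R1}.

For \eqref{eq:R2}, write
\[
\theta_jR_k=Q_j(\rho_j)_{k-1}+\sum_iQ_i\,\theta_j(\rho_i)_{k-1}.
\]
For $|\gamma|=k-1$ we have $\lambda_i(\gamma)\le k$, and $\gamma_jW_\gamma\lesssim kW_{\gamma-e_j}$ by \eqref{eq:ratio}. So (H4) gives
\[
|\theta_jR_k|\lesssim m^{1/8}k^2Q_j\bigl(\Pi(W_{k-1})+S\,\Pi_{K-e_j}(W_{k-2})\bigr).
\]
Multiply by $W_l$, use $SW_l\le2W_{l+1}$, and apply Lemma \ref{lem:rare} to both terms.
\end{proof}

\begin{lem}\label{lem:improve}
Conditions \textup{(H1)--(H3)} hold with $1-O(\eta)$ and $1+O(\eta)$ in place of $\frac12$ and $2$.
\end{lem}

\begin{proof}
For (H1), let $1\le k\le n$ and $W_{<k}=\sum_{p<k}W_p$. The series $1-(1-f)W_{<k}$ is the part of $fW_{<k}$ of degree at least $k$. Multiplying by $W$ and taking degree $n$, we get the first-passage identity
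\[
W_n=SW_{k-1}W_{n-k}+\sum_{p<k\le p+r\le n}W_p\,R_r\,W_{n-p-r}.
\]
For each $r$ there are at most $\min(r,n-r+1)$ values of $p$, and $W_pW_{n-p-r}\le2W_{n-r}$. By \eqref{eq:R1}, the sum is $O(\eta)W_n$. Thus $SW_{k-1}W_{n-k}=(1+O(\eta))W_n$. The case $n=k$ says that $SW_{k-1}=(1+O(\eta))W_k$. Together these improve (H1).

For (H2), we have $\theta_jW-Q_jW^2=(\theta_jR)W^2$. The coefficient of $Q^\beta$ on the right, for $|\beta|=n$, has absolute value
\[
\lesssim\sum_{k+l=n}(l+1)\bigl(|\theta_jR_k|W_l\bigr)_\beta .
\]
By \eqref{eq:R2} and \eqref{eq:ratio}, the terms with $k\le l$ contribute $\lesssim\eta nW_{\beta-e_j}\lesssim\eta\beta_jW_\beta$. For $k>l$ we use $(|\theta_jR_k|W_l)_\beta\le\beta_j(|R_k|W_l)_\beta$ and \eqref{eq:R1}. These terms also contribute $\lesssim\eta\beta_jW_\beta$.

For (H3), we bound $|(\rho_j)_k|(W^2)_l$ for $k+l=n$ and $k\ge m$. If $l=0$, it is $\lesssim m^{1/8}(\log n)W_n\lesssim\eta nW_n$. If $l\ge1$, put $d=\min(k,l)$. Then (H4) and Lemma \ref{lem:rare} show that it is
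\[
\lesssim m^{1/8}kl\,\Pi(W_k)W_l\lesssim m^{-3/8}d^{-7}\,nW_n .
\]
Summing over $k$ gives $|\rho_j|W^2\lesssim\eta W^2$.
\end{proof}

\subsection{The logarithms}

To improve (H4) we must estimate $WL_j$. In this subsection $J\subset I$ has one or two elements. Let $F^J$ denote the series obtained from $F$ by setting $Q_j=0$ for all $j\in J$. We will compare $L_J$ with the non-negative series
\[
P_J=\sum_{p\ge1}\frac{W^J_p}p .
\]

\begin{lem}\label{lem:avoid}
There is an absolute constant $0<c_0\le1/4$ such that, for $1\le p\le|\beta|$ and $M=M_J(\beta)$,
\[
(W^J_pW)_\beta\lesssim\min(1,M^2/p^2)\,W_\beta,\qquad\text{and}\qquad
(W^J_pW)_\beta\ge\tfrac14W_\beta\quad\text{if }p\le c_0M .
\]
In particular,
\begin{equation}\label{eq:avoid}
(W^JW)_\beta\lesssim M_J(\beta)W_\beta,\qquad \bigl((1+P_J)W\bigr)_\beta\lesssim\lambda_J(\beta)W_\beta .
\end{equation}
\end{lem}

\begin{proof}
Let $n=|\beta|$. The coefficient $(W_p^JW)_\beta$ is the sum of $W_\gamma W_{\beta-\gamma}$ over all $\gamma$ with $|\gamma|=p$ and $\gamma_J=0$. It is at most $2W_\beta$. This proves the upper bound if $\beta_J\le2$, since then $p\le3M$. Otherwise, choose $j\in J$ with $\beta_j\ge\max(2,\beta_J/2)$. By \eqref{eq:ratio}, each of these $\gamma$ satisfies
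\[
W_{\gamma+2e_j}W_{\beta-\gamma-2e_j}\gtrsim p^2\,\frac{\beta_j(\beta_j-1)}{n^2}\,W_\gamma W_{\beta-\gamma}\gtrsim\frac{p^2}{M^2}\,W_\gamma W_{\beta-\gamma}.
\]
The left-hand sides add up to at most $2W_\beta$, which gives the upper bound.

For the lower bound, \eqref{eq:ratio} and (H1) give
\[
\sum_{|\gamma|=p}\gamma_JW_\gamma W_{\beta-\gamma}\lesssim p\sum_{j\in J}W_{\beta-e_j}\lesssim\frac pM\,W_\beta .
\]
This bounds the terms of $(W_pW_{n-p})_\beta$ with $\gamma_J\ge1$. The whole of $(W_pW_{n-p})_\beta$ is at least $W_\beta/2$.
\end{proof}

\begin{lem}\label{lem:log}
We have $|L_J-P_J|\,W\lesssim\eta\,(1+P_J)W$.
\end{lem}

\begin{proof}
Put $R'=\sum_{i\notin J}z_i-f^J$. Then $|R'|\le|R|$, every monomial $Q^\alpha$ of $R'$ has $\alpha_J\ge1$, and
\begin{equation}\label{eq:split}
L_J=\log W^J-\log(1-R'W^J).
\end{equation}

We begin with the first term. We have $\theta\log W^J=W^J\theta f^J=W^J-1+W^J(\theta-1)R^J$. Hence
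\[
\bigl(|\log W^J-P_J|\,W\bigr)_n\le\sum_{p+k+l=n,\ k\ge1}\frac k{p+k}\,W^J_p\,|R_k|\,W_l .
\]
For each $k$, there are at most $\min(k,n-k+1)$ terms with $l<k$, and $W^J_pW_l\le2W_{n-k}$. By \eqref{eq:R1}, these terms contribute $\lesssim\eta W_n$ in total. In the terms with $l\ge k$, we use $|R_k|W_l\lesssim\eta k^{-4}W_{n-p}$ and $k/(p+k)\le k/(p+1)$. They contribute
\[
\lesssim\eta\sum_p\frac{W^J_pW_{n-p}}{p+1}\le\eta\bigl((1+P_J)W\bigr)_n .
\]

For the second term in \eqref{eq:split}, let $|\beta|=n$. By \eqref{eq:avoid},
\[
(|R'|W^JW)_\beta\lesssim\sum_{\alpha\le\beta,\ \alpha_J\ge1}|R_\alpha|\,M_J(\beta-\alpha)\,W_{\beta-\alpha}.
\]
If $|\alpha|>n/2$, we use $M_J(\beta-\alpha)\le n-|\alpha|+1$. By \eqref{eq:R1}, these terms contribute $\lesssim\eta W_\beta$. If $|\alpha|\le n/2$, we use
\[
M_J(\beta-\alpha)\le(\alpha_J+1)M_J(\beta)\le2\alpha_JM_J(\beta).
\]
By \eqref{eq:R2}, these terms contribute $\lesssim\eta M_J(\beta)\sum_{j\in J}W_{\beta-e_j}\lesssim\eta W_\beta$.

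We have shown that $|R'W^J|\,W\le C\eta W$ for an absolute $C$. Iterating, $|R'W^J|^r\,W\le(C\eta)^rW$ for all $r\ge1$. Therefore $|\log(1-R'W^J)|\,W\lesssim\eta W$.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

Let $\beta\in K_0$ be non-zero. Then $|\beta|\ge m$ and $|\beta|\ge m\beta_j$ for all $j$, so that
\begin{equation}\label{eq:Mlarge}
M_J(\beta)\ge m/3\qquad\text{when }|J|\le2 .
\end{equation}
By Lemma \ref{lem:avoid}, $(P_jW)_\beta\ge\frac14H(\lfloor c_0M_j(\beta)\rfloor)W_\beta$. Together with \eqref{eq:avoid} and \eqref{eq:Mlarge}, this gives $(P_jW)_\beta\asymp\lambda_j(\beta)W_\beta$. By Lemmas \ref{lem:gen} and \ref{lem:log},
\begin{equation}\label{eq:phij}
\phi_{0,\beta}=W_\beta,\qquad\phi_{j,\beta}\asymp\lambda_j(\beta)W_\beta .
\end{equation}

Next we show that products of such series are negligible. Let $w$ be one of the functions $\lambda_j$ or $\lambda_i\lambda_j$. For $F$ supported on $K_0\setminus\{0\}$, put
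\[
\|F\|_w=\max_{|\beta|\le T}\frac{|F_\beta|}{w(\beta)W_\beta}.
\]

\begin{lem}\label{lem:norm}
We have $\|FG\|_w\lesssim m^{-1/2}\|F\|_w\|G\|_w$.
\end{lem}

\begin{proof}
Let $\beta=\gamma+\delta$ with $1\le d=|\delta|\le|\gamma|$. Then $\lambda_j(\delta)\le2d$. Also $M_j(\gamma)\le(d+1)M_j(\beta)$, so $\lambda_j(\gamma)\le2d\,\lambda_j(\beta)$. Hence $w(\gamma)w(\delta)\lesssim d^4w(\beta)$. Now apply Lemma \ref{lem:rare}, and sum over $d$.
\end{proof}

We have $\|\phi_0-1\|_w\le1$, $u_j=\phi_j/\phi_0$ and $\rho_j=e^{-tu_j}-1$. Expanding the quotient and the exponential, we deduce from \eqref{eq:phij} and Lemma \ref{lem:norm} that
\begin{equation}\label{eq:u}
\|u_j-\phi_j\|_{\lambda_j}\lesssim m^{-1/2},\qquad\|\rho_j+tu_j\|_{\lambda_j}\lesssim m^{-1/2}.
\end{equation}
In particular $\|\rho_j\|_{\lambda_j}\lesssim1$, so (H4) holds strictly. With Lemma \ref{lem:improve}, this closes the continuity argument.

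From now on we take $t=1$. Since $T$ was arbitrary, all our estimates hold in every degree. We have proved \eqref{eq:main1}. The estimates for $u_{j,\beta}$ and $b_{j,\beta}=-\rho_{j,\beta}$ in \eqref{eq:main2} follow from \eqref{eq:phij} and \eqref{eq:u}. It remains to estimate $c_{ij}$.

\begin{lem}\label{lem:chi}
For non-zero $\beta\in K_0$, we have $\chi_{ij,\beta}\asymp\lambda_i(\beta)\lambda_j(\beta)W_\beta$.
\end{lem}

\begin{proof}
Put $J=\{i,j\}$ and $w=\lambda_i\lambda_j$. We omit the argument $\beta$ from $M$ and $\lambda$. For series without constant term, define
\[
F*G=\theta^{-1}(F\,\theta G)=\sum_{p,q\ge1}\frac q{p+q}F_pG_q,\qquad\text{so that}\quad|F*G|\le|F|\,|G| .
\]
Since $\theta\log z_i=1-\theta u_i$, equation \eqref{eq:dE} gives $E_{ij}=L_J*L_i+L_J*L_j+E'$, where
\[
|E'|\le|L_j-L_J|(1+|u_i|)+|L_i-L_J|(1+|u_j|).
\]

We first discard $E'$. The series $G=\Pi(|L_j-L_J|W)$ has no constant term. By Lemma \ref{lem:log} and \eqref{eq:avoid}, $\|G\|_{\lambda_j}\lesssim1$. By \eqref{eq:Mlarge} it follows that $\|G\|_w\lesssim1/\log m$, and by Lemma \ref{lem:norm} the same holds for $G(1+|u_i|)$. Treating the other term in the same way, we get
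\begin{equation}\label{eq:E'}
\|\Pi(WE')\|_w\lesssim1/\log m .
\end{equation}

Next, every monomial $Q^\gamma$ of $1+P_J$ has $\gamma_j=0$, so $\lambda_j(\beta-\gamma)\le\lambda_j(\beta)$ whenever $\gamma\le\beta$. Two applications of \eqref{eq:avoid} give
\[
\bigl((1+P_J)(1+P_j)W\bigr)_\beta\lesssim\lambda_J\lambda_jW_\beta .
\]
This bounds $((P_J*P_j)W)_\beta$ from above. We also have
\[
|L_J*L_j-P_J*P_j|\le|L_J-P_J|\,|L_j|+P_J\,|L_j-P_j| ,
\]
so by Lemma \ref{lem:log},
\[
\bigl((L_J*L_j)W\bigr)_\beta=\bigl((P_J*P_j)W\bigr)_\beta+O(\eta)\lambda_J\lambda_jW_\beta .
\]

For a lower bound, keep only the terms of $P_J*P_j$ with
\[
1\le p\le\sqrt{M_J},\qquad\sqrt{M_j}\le q\le c_0M_j/2 .
\]
These have $p\le q$, so $q/(p+q)\ge1/2$. For each monomial $Q^\gamma$ of $W^J_p$ with $\gamma\le\beta$, we have $M_j(\beta-\gamma)\ge M_j/2$. Also $p\le c_0M_J$, by \eqref{eq:Mlarge}. Two applications of Lemma \ref{lem:avoid} now give $(W^J_pW^j_qW)_\beta\ge W_\beta/16$. Summing with the weights $1/(pq)$, we find that $((P_J*P_j)W)_\beta\gtrsim\lambda_J\lambda_jW_\beta$.

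Thus $((L_J*L_j)W)_\beta\asymp\lambda_J\lambda_jW_\beta$, and likewise with $i$ in place of $j$. Since $\lambda_J\asymp\min(\lambda_i,\lambda_j)$, we have $\lambda_J(\lambda_i+\lambda_j)\asymp\lambda_i\lambda_j$. Combining this with \eqref{eq:E'} proves the lemma.
\end{proof}

Finally, $c_{ij}=\chi_{ij}/\phi_0-u_iu_j$. By Lemma \ref{lem:norm}, $\|c_{ij}-\chi_{ij}\|_{\lambda_i\lambda_j}\lesssim m^{-1/2}$. With Lemma \ref{lem:chi}, this completes the proof of Proposition \ref{prop:main}. \qed

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

Theorem \ref{thm:B} is contained in Proposition \ref{prop:main}, so we turn to Theorem \ref{thm:A}.

The series $c_{ij}$ are supported on $K_0$. By Lemma \ref{lem:giv}, $N_\beta=0$ for $\beta\notin K_0$, and hence also $n_\beta=0$.

Put $\kappa_{ij}=\int_YD\,D_i\,D_j\,\xi$. We may replace $D_j$ by a linearly equivalent toric divisor different from $D_i$. So $D_iD_j$ is represented by an effective cycle, and $\kappa_{ij}\ge0$. Nef divisors on $Y$ are base-point free, so $\xi$ is represented by a non-zero effective cycle with real coefficients. As $D$ is ample, $\sum_{i,j}\kappa_{ij}=\int_YD^3\xi>0$. For non-zero $\beta\in K_0$, Lemma \ref{lem:giv} and \eqref{eq:main2} now give
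\begin{equation}\label{eq:N}
N_\beta\asymp W_\beta\sum_{i,j}\kappa_{ij}\,\lambda_i(\beta)\lambda_j(\beta)>0 .
\end{equation}

Suppose that $\beta=r\gamma$ with $\gamma\in K_0$ and $r\ge2$. Pass from $\gamma$ to $\beta$ by steps $\alpha\mapsto\alpha+e_j$, always choosing $j$ so that $\alpha_j$ is minimal in its block. At each step $|\alpha|\ge m\max(1,\alpha_j)$, so $M_j(\alpha)\ge m/2$. By \eqref{eq:main1}, $W_\gamma\lesssim W_\beta/m$. Moreover $\lambda_j(\gamma)\le\lambda_j(\beta)$ for all $j$. Hence $N_\gamma\lesssim N_\beta/m$, and M\"obius inversion gives
\begin{equation}\label{eq:n}
n_\beta=\sum_{r\mid\beta}\frac{\mu(r)}{r^2}N_{\beta/r}=\bigl(1+O(1/m)\bigr)N_\beta>0 .
\end{equation}
This proves Theorem \ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:C}}

We first find where $W$ converges.

\begin{lem}\label{lem:domain}
As a series in $z$, each $g_j$ has non-negative coefficients and converges on $\Sigma$. A point $Q\in\R^I_{\ge0}$ is of the form $Q(z)$, with $z\in\Sigma$, if and only if $W(sQ)<\infty$ for some $s>1$.
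\end{lem}

\begin{proof}
We have $g_j(z)=u_j\bigl((z_ie^{g_i(z)})_i\bigr)$, and $u_j\ge0$. By induction on the degree, $g_j\ge0$. Hence $g_j\le g_j\phi_0=\phi_j$ as series in $z$, and $\phi_j$ converges when $\sum_i|z_i|<1$.

The identity $W(Q(z))=1/(1-\sum_jz_j)$ is a composition of series with non-negative coefficients, so it holds numerically on $\Sigma$. Given $z\in\Sigma$, choose $s>1$ with $sz\in\Sigma$. Then $sQ(z)\le Q(sz)$, so $W(sQ(z))<\infty$.

Conversely, suppose that $W(sQ)<\infty$ for some $s>1$. By \eqref{eq:main2}, the series $u_j(rQ)$ converge for $|r|<s$. Put $z_j(r)=rQ_j\exp(-u_j(rQ))$. For $0\le r\le1$ we have $z_j(r)\ge0$ and $\sum_jz_j(r)=1-1/W(rQ)<1$, so $z(r)\in\Sigma$. The identity $Q(z(r))=rQ$ holds for small $r$, and both sides are analytic in $r\in[0,1]$. So it holds at $r=1$.
\end{proof}

By \eqref{eq:main1}, the function $\gamma\mapsto\log(W_\gamma/2)$ is superadditive. By Fekete's lemma, the limit
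\[
\sigma(\gamma)=\lim_{r\to\infty}\frac1r\log W_{r\gamma}
\]
exists, and $W_\gamma\le2e^{\sigma(\gamma)}$. It is finite because $W$ converges near the origin. The function $\sigma$ is superadditive and homogeneous, and we extend it by homogeneity to $\Q^I_{\ge0}$.

\begin{lem}\label{lem:extend}
Let $I'\subset I$, and let $U\subset\Q^{I'}$ be a subspace which contains a vector with all entries positive. Let $\ell\colon U\to\R$ be linear, with $\ell\ge\sigma$ on $U\cap\Q^{I'}_{\ge0}$. Then for every $\varepsilon>0$ there is a point $z\in\Sigma$, with support $I'$, such that
\[
Q(z)^\gamma=e^{-\ell(\gamma)-\varepsilon|\gamma|}\qquad\text{for all }\gamma\in U .
\]
\end{lem}

\begin{proof}
Consider the convex cone $\{(\gamma,s)\in\Q^{I'}_{\ge0}\times\R:s\le\sigma(\gamma)\}$. The functional $\ell(\gamma)-s$ is non-negative on its intersection with $U\times\R$. The sum of the cone and $U\times\R$ is all of $\Q^{I'}\times\R$. By the M.~Riesz extension theorem, $\ell$ extends to a functional $\gamma\mapsto y\cdot\gamma$ with $y\in\R^{I'}$ and $y\cdot\gamma\ge\sigma(\gamma)$ on $\NN^{I'}$.

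Put $Q_j=e^{-y_j-\varepsilon}$ for $j\in I'$, and $Q_j=0$ otherwise. Since $W_\gamma\le2e^{y\cdot\gamma}$ on $\NN^{I'}$, we have $W(e^{\varepsilon/2}Q)<\infty$. By Lemma \ref{lem:domain}, $Q=Q(z)$ for some $z\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:N} and \eqref{eq:n}, there is a constant $C$, depending on $Y$ and $\xi$, such that
\begin{equation}\label{eq:nW}
C^{-1}W_\beta\le n_\beta\le C(\log|\beta|)^2\,W_\beta\qquad\text{for all non-zero }\beta\in K_0 .
\end{equation}
In particular $(n_{r\beta})^{1/r}\to e^{\sigma(\beta)}$.

For $z\in\Sigma$, the series $W(Q(z))$ converges, so $Q(z)^\beta\le e^{-\sigma(\beta)}$. For the reverse inequality, apply Lemma \ref{lem:extend} with $I'$ the support of $\beta$, $U=\Q\beta$ and $\ell(\beta)=\sigma(\beta)$. It gives $z\in\Sigma$ with $Q(z)^\beta=e^{-\sigma(\beta)-\varepsilon|\beta|}$. Letting $\varepsilon\to0$ proves part (1).

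For part (2), suppose first that $\omega=-\sum_j\log Q_j(z)\cdot D_j$, with $z\in\Sigma\cap\R^I_{>0}$. Then $e^{-\omega\cdot\beta}=Q(z)^\beta$. By Lemma \ref{lem:domain} and \eqref{eq:nW}, the series converges in a neighbourhood of $\omega$.

Conversely, suppose that it converges in a neighbourhood of $\omega$, and hence at $\omega-\varepsilon D$ for some $\varepsilon>0$. By \eqref{eq:nW}, $(\omega-\varepsilon D)\cdot\beta\ge\sigma(\beta)$ for all $\beta\in K_0$. The fan of $Y$ is complete, so $K$ contains a vector with all entries positive. Apply Lemma \ref{lem:extend} with $I'=I$, $U=K\otimes\Q$ and $\ell=\omega-\varepsilon D$. It gives $z\in\Sigma\cap\R^I_{>0}$ with $Q(z)^\beta=e^{-\omega\cdot\beta}$ for all $\beta\in K$. This says that $\omega=-\sum_j\log Q_j(z)\cdot D_j$.
\end{proof}

\begin{thebibliography}{DKMMR21}

\bibitem[AKP26]{AKP} S. Alexandrov, A. Klemm and B. Pioline, \emph{Large order enumerative geometry, black holes and black rings}, arXiv:2605.19552.

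\bibitem[BCOV94]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994), 311--427.

\bibitem[BS24]{BS} S. Bleau and N. Sheridan, \emph{On the positivity and integrality of coefficients of mirror maps}, arXiv:2409.07601.

\bibitem[CdGP91]{CdGP} P. Candelas, X. de la Ossa, P. Green and L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991), 21--74.

\bibitem[CK99]{CK} D. Cox and S. Katz, \emph{Mirror symmetry and algebraic geometry}, Amer. Math. Soc., 1999.

\bibitem[CMRW21]{CMRW} F. Carta, A. Mininno, N. Righi and A. Westphal, \emph{Gopakumar--Vafa hierarchies in winding inflation and uplifts}, arXiv:2101.07272.

\bibitem[CNW73]{CNW} J. Chover, P. Ney and S. Wainger, \emph{Functions of probability measures}, J. Analyse Math. 26 (1973), 255--302.

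\bibitem[DKMMR21]{DKMMR} M. Demirtas, M. Kim, L. McAllister, J. Moritz and A. Rios-Tascon, \emph{Small cosmological constants in string theory}, arXiv:2107.09064.

\bibitem[EL75]{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and finite sets, North-Holland, 1975, 609--627.

\bibitem[Giv98]{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem[GMP95]{GMP} B. Greene, D. Morrison and M. R. Plesser, \emph{Mirror manifolds in higher dimension}, Comm. Math. Phys. 173 (1995), 559--597.

\bibitem[Iri26]{Iri} H. Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.

\bibitem[KP08]{KP} A. Klemm and R. Pandharipande, \emph{Enumerative geometry of Calabi--Yau $4$-folds}, Comm. Math. Phys. 281 (2008), 621--653.

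\bibitem[KR11]{KR} C. Krattenthaler and T. Rivoal, \emph{Analytic properties of mirror maps}, arXiv:1102.5375.

\bibitem[Zin14]{Zg0} A. Zinger, \emph{The genus $0$ Gromov--Witten invariants of projective complete intersections}, Geom. Topol. 18 (2014), 1035--1114.

\bibitem[Zin16]{Zasy} A. Zinger, \emph{Some conjectures on the asymptotic behavior of Gromov--Witten invariants}, arXiv:1610.02971.

\end{thebibliography}

\end{document}
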